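\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,enumerate,amsthm}

\title{Almost contractive projections on vector-valued sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\let\epsilon=\varepsilon
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle
\begin{abstract}
We show that the description of the 1-complemented subspaces of real
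$\ell_p(\ell_q)$, with $p,q\in(1,2)\cup(2,\infty)$, is stable: every projection
of norm close to one is close in operator norm to a contractive projection. Its
range is therefore almost isometric to an $\ell_p$ sum of $\ell_q$ spaces. On
iterated sums $\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_d}))$ with exponents in the
same range, every such projection is close to an averaging projection. Both
results come from a necessary and sufficient condition for approximation by
averaging projections, valid in all uniformly convex and uniformly smooth spaces
with a 1-unconditional basis. Stability fails in $\ell_p(\ell_2)$ for $p\neq 2$.
\end{abstract}
\noindent{\small\textbf{M.S.C. (2020)}. Primary 46B45, 46B04; Secondary 46B08, 46B42.}

\section{Introduction}\label{sec:1}
A contractive projection on $\ell_p$, with $1<p<\infty$ and $p\neq 2$, is a rigid
object. Its range is spanned by disjoint vectors, and it acts by averaging over
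their supports. This is the discrete form of the description of contractive
projections on $L_p$ that goes back to Douglas \cite{Do} and Ando \cite{An}. For
complex spaces with a 1-unconditional basis, Kalton and Wood \cite{KW} proved
that 1-complemented subspaces again have such a basis. The real analogue is false
\cite{BFL}, and real spaces have been treated one class at a time; see the survey
\cite{Ran2}.

Among vector-valued spaces, Raynaud \cite{Ray} settled the case of $L_p(H)$ with
$H$ a Hilbert space, and Randrianantoanina \cite{Ran1} that of complex
$\ell_p(\ell_q)$. Real $\ell_p(\ell_q)$ was treated by Lemmens, Randrianantoanina
and van Gaans \cite{LRG}. Call the sequence $(\|x(k)\|_q)_k$ the \emph{profile} of
$x\in\ell_p(\ell_q)$. For distinct $p,q\in(1,\infty)\setminus\{2\}$, their theorem
says that a subspace is 1-complemented precisely when it is spanned by disjoint
unit vectors, any two of which have equal or disjoint profiles.

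These theorems give no information once the norm of the projection exceeds one.
The proof in \cite{LRG} reads off supports from second derivatives of the norm,
and neither survives a small perturbation. Compactness gives a perturbation result
in each finite dimension, but with constants that depend on the dimension. For
scalar-valued spaces there are classical dimension-free results. Zippin
\cite{Zi1,Zi2} showed that the range of a projection of norm close to one on
$\ell_1^n$ is almost isometric to some $\ell_1^k$. Alspach \cite{Al}, building on
work of Dor \cite{Dor} and Schechtman, showed that almost isometric embeddings
between $L_p$ spaces are close to isometries. We know of no such result for
projections on $\ell_p(\ell_q)$ with $p\neq q$.

In this paper we prove the stable form of the theorem of \cite{LRG}, for all the
exponents considered there. Given $\epsilon>0$, there is $\delta>0$ such that every
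projection on $\ell_p(\ell_q)$ of norm at most $1+\delta$, of finite or infinite
rank, is within $\epsilon$ of a contractive projection (Theorem \ref{thm:main}).
In particular, every $(1+\delta)$-complemented subspace is almost isometric to an
$\ell_p$ sum of $\ell_q$ spaces and has an unconditional basis. For iterated sums
of any finite depth we obtain approximation by averaging projections
(Theorem \ref{thm:iter}). The restriction $q\neq2$ cannot be dropped
(Proposition \ref{prop:two}).

Almost contractive projections become contractive in an ultraproduct. The main
difficulty is the way back, where one must find a single partition of the basis
that serves all vectors at once. We do this in Section \ref{sec:3} for general
uniformly convex and uniformly smooth sequence spaces, under an order condition on
the ultraproduct that is also necessary. In Section \ref{sec:4} we verify the
condition for iterated sums.

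Several of the ideas have been used elsewhere. Alternating between enlarging an
approximate structure and reducing its error is the strategy of Kitaev's work on
approximate $C^*$-algebras \cite{Ki}. Our error reduction uses Walsh expansions as
in linearity testing \cite{BCHKS}. To stop the enlargement we use the existence of
approximately stable committees, due to Jiang, Munagala and Wang \cite{JMW}.
Lemma \ref{lem:dor} goes back to Dor \cite{Dor}, and Lemma \ref{lem:lie} is akin to
Behrends' theorem \cite{Be} that $L^p$-projections commute when $p\neq 2$.

\section{Preliminaries}\label{sec:2}
All Banach spaces are real. A \emph{sequence space} is a Banach space $X$ with a
1-unconditional basis indexed by a countable set $I$. Elements of $X$ and $X^*$ are
regarded as functions on $I$, and bounded functions act on them by multiplication.
Nonnegative elements $\mu$ of $\ell_1(I)$ are regarded as measures, and we write
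$\mu(m)=\int m\,d\mu$. A projection $Q$ on $X$ is an \emph{averaging projection} if
there is a partition $(W_j)$ of $I$ such that $Q$ commutes with each $\chi_{W_j}$
and each $Q\chi_{W_j}$ has rank at most one. Then
$Qx=\sum_j\langle x,u_j^*\rangle u_j$, with $u_j$ and $u_j^*$ supported in $W_j$.

If a space is uniformly convex and uniformly smooth, $J$ denotes its duality map,
so that $\|Jx\|=\|x\|$ and $\langle x,Jx\rangle=\|x\|^2$. Both $J$ and $J^{-1}$ are
uniformly continuous on bounded sets. In a sequence space, $\mu_x=x\,Jx$ is a
measure of mass $\|x\|^2$. We use the following classical results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item {\rm\cite{Ca,CS}} A closed subspace $Y$ of a uniformly convex and uniformly
smooth space is 1-complemented if and only if $JY$ is linear. The contractive
projection $P$ onto $Y$ is then unique, and $JY$ is the range of $P^*$.
\item {\rm\cite{Do,An}} Let $1\le p<\infty$, $p\ne2$. A contractive projection on
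$L_p$ of a probability space that fixes the constants is a conditional expectation.
\item {\rm\cite{Loz}} If $Z$ is a reflexive Banach function space over a
probability space, then every $f\in L_1$ is a product $gh$ with
$\|g\|_Z\|h\|_{Z^*}=\|f\|_1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:dor}
Let $(\lambda_j)$ be probability measures on a countable set such that
$\|\max_j s_j\lambda_j\|\ge1-\gamma$ for every finitely supported probability
vector $s$. Then there are disjoint sets $W_j$ with $\lambda_j(W_j)\ge1-2\gamma$.
\end{lemma}
\begin{proof}
The families $(\varphi_j)$ of nonnegative functions with $\sum_j\varphi_j\le1$ form
a convex set that is compact under pointwise convergence, and
$\lambda_j(\varphi_j)$ is continuous on it. For each $s$ some family has
$\sum_j s_j\lambda_j(\varphi_j)\ge1-\gamma$. By the minimax theorem and compactness,
one family has $\lambda_j(\varphi_j)\ge1-\gamma$ for all $j$. Take
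$W_j=\{\varphi_j>1/2\}$.
\end{proof}

We now fix our conventions for ultraproducts \cite{He}. Let $\mathcal U$ be a free
ultrafilter on $\NN$, and let $X_n$ be sequence spaces that are uniformly convex
and uniformly smooth with moduli independent of $n$. \emph{We suppress the index
$n$.} Thus vectors, sets, partitions and operators are sequences of such objects,
and assertions about them are meant for $\mathcal U$-almost all $n$. The word
\emph{bounded} means bounded uniformly in $n$, and \emph{fixed} means independent
of $n$. We write $a\approx b$ if $\lim_{\mathcal U}\|a_n-b_n\|=0$, and
$a\lesssim b$ if $\lim_{\mathcal U}(a_n-b_n)\le0$. A quantity $a\approx0$ is
\emph{negligible}.

If a quantity is negligible for every choice of a parameter, then so is its
supremum, because we may choose an almost maximizing parameter for each $n$. We
refer to this as \emph{uniformity}. In particular, such estimates may be averaged
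over the parameter. Averages over random choices are denoted by $\Ave$.

By uniform smoothness,
\begin{equation}\label{eq:norming}
\|x\|\lesssim1,\quad\|x^*\|\lesssim1,\quad\langle x,x^*\rangle\approx1
\quad\Longrightarrow\quad x^*\approx Jx.
\end{equation}
Applying this to $(1-m)x$ and $(1-m)Jx$ with $0\le m\le 1$, we find for bounded $x$
and $m$ that
\begin{equation}\label{eq:null}
mx\approx0\iff\mu_x(|m|)\approx0\iff mJx\approx0.
\end{equation}

The ultraproduct $\bX$ is a uniformly convex and uniformly smooth Banach lattice,
and its dual is the ultraproduct of the duals. A projection $P$ with range $Y$ and
$\|P\|\approx1$ induces a contractive projection $\bP$ of $\bX$ onto the
ultraproduct $\bY$. By Theorem \ref{thm:known}(a), two such projections satisfy
\begin{equation}\label{eq:unique}
\bY=\bY'\quad\Longrightarrow\quad P\approx P'.
\end{equation}

For a unit vector $z$, let $\hat\mu_z$ be the ultraproduct (Loeb measure
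\cite{Loe}) of the probability measures $\mu_z$. The limit map $m\mapsto\hat m$ takes
the bounded functions onto $L_\infty(\hat\mu_z)$ and preserves products, lattice
operations and integrals. The band $Z$ generated by $z$ in $\bX$ is the closure of
$\{mz\}$. By (\ref{eq:null}) we may identify $mz$ with $\hat m$, which makes $Z$ a
Banach function space over $\hat\mu_z$. In the same way $Z^*$ is the band generated
by $Jz$. If $y=gz\in Z$, then $Jy=hJz$, where $h$ has the same support as $g$, and
$\mu_y=gh\,\mu_z$ in the ultraproduct of the spaces $\ell_1(I)$. Finally, every
separable closed subspace of $\bX$ lies in the band generated by one of its
elements. Indeed, almost every $\sum_k t_k2^{-k}y_k$ will do, if $(y_k)$ is dense in
its unit ball and the $t_k$ are independent and uniform on $[0,1]$.

\section{Almost contractive projections and averaging projections}\label{sec:3}
The following condition takes over the role that semi-band preservation has in
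\cite{LRG}.

\begin{definition}
A projection $P$ on a Banach lattice \emph{respects intervals} if $|Px|\le|y|$
whenever $y$ is in the range of $P$ and $|x|\le|y|$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $X_n$ be sequence spaces that are uniformly convex and uniformly smooth with
moduli independent of $n$, and let $P_n$ be projections on $X_n$ with
$\lim_{\mathcal U}\|P_n\|=1$. There are averaging projections $Q_n$ with
$\lim_{\mathcal U}\|P_n-Q_n\|=0$ if and only if $\bP$ respects intervals.
\end{theorem}

Necessity is immediate. If $Q$ is an averaging projection, $y=\sum c_ju_j$ and
$|m|\le1$, then $Q(my)=\sum\langle mu_j,u_j^*\rangle c_ju_j$, so that
$|Q(my)|\le\|Q\||y|$.

For the rest of this section we assume that $\bP$ respects intervals. We first find
a partition adapted to a single vector of $Y$. We then show that its cells come
from one family of measures that does not depend on the vector, and finally we make
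this family disjoint.

For bounded $y\in Y$ and bounded $m$, let $E_ym$ be the function $P(my)/y$ truncated
at $\pm\|m\|_\infty$, with value $0$ where $y=0$. Our assumption says that
\[
P(my)\approx(E_ym)y .
\]
We call $m$ \emph{invariant} for $y$ if $P(my)\approx my$. We call a unit vector
$a\in Y$ an \emph{atom} if
\[
\Delta(a)=\sup_{|m|\le1}\|P(ma)-\mu_a(m)a\|
\]
is negligible.

\begin{lemma}\label{lem:local}
Let $y,y'\in Y$ be bounded.
\begin{enumerate}[(a)]
\item If $\|y\|=1$, then $E_y$ induces a conditional expectation on
$L_\infty(\hat\mu_y)$.
\item $\int|E_ym-E_{y'}m|\,d(\mu_y\wedge\mu_{y'})\approx0$ for every bounded $m$.
\item If $f,f'\ge0$ are invariant for $y$ and $y'$ respectively, then
$f\mu_y+f'\mu_{y'}\approx\mu_v$ for some $v\in Y$.
\item If $a$ is an atom and $\langle y,Ja\rangle\approx0$, then
$\mu_y\wedge\mu_a\approx0$. Two atoms $a,a'$ satisfy either $\mu_a\approx\mu_{a'}$
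or $\mu_a\wedge\mu_{a'}\approx0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in Y$ be a unit vector and $Z$ its band. The projection $\bP$ acts
contractively on $L_\infty(\hat\mu_z)$ and fixes $1$, so it is positive there. It
preserves integrals, since $\bP^*Jz=Jz$. By Theorem \ref{thm:known}(b) with $p=1$,
it acts on $Z$ as a conditional expectation $\EE(\cdot|\cG)$. This proves (a).

For the other parts choose $z$ so that $Z$ contains the vectors involved. Then
$y=gz$ and $Jy=hJz$, where $g$ and $h$ are $\cG$-measurable by
Theorem \ref{thm:known}(a). Hence $\bP(my)=\EE(\hat m|\cG)y$, so $E_ym$ represents
$\EE(\hat m|\cG)$ on $\{g\ne0\}$. This gives (b).

It also shows that the measure in (c) equals $F\mu_z$ with $F\ge0$ integrable and
$\cG$-measurable. Apply Theorem \ref{thm:known}(c) to the $\cG$-measurable part of
$Z$, and write $F=g_1h_1$ with both norms equal to $\|F\|_1^{1/2}$. As
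$\EE(\cdot|\cG)$ is contractive, $h_1$ has the same norm in $Z^*$. So $v=g_1z$
satisfies $Jv=h_1Jz$ and $\mu_v=F\mu_z$.

Finally, the support of an atom is an atom of $\cG$, because every
$\EE(\hat m|\cG)$ is constant on it. This gives (d).
\end{proof}

By (a), products and continuous functions of invariant functions are invariant. By
uniformity, so are averages of uniformly bounded invariant functions.

We would like to take a finest partition whose unions of cells are invariant.
Repeated refinement does not work, since the errors add up. The next lemma, a weak
form of a result in \cite{JMW}, bounds the number of refinements that are needed.

\begin{lemma}\label{lem:committee}
For every $\kappa>0$ there is $k\in\NN$ with the following property. Every finite
nonempty family $\mathcal C$ of real functions on a finite probability space has
members $f_1,\dots,f_k$ such that $\mu\{f<\min_lf_l\}\le\kappa$ for all
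$f\in\mathcal C$.
\end{lemma}
\begin{proof}
If $f,f_1,\dots,f_r$ are drawn independently from any distribution on $\mathcal C$,
then $f(i)<\min_lf_l(i)$ has probability at most $1/(r+1)$. By the minimax theorem
there is a random function $g$, always a minimum of $r$ members of $\mathcal C$,
with $\Ave\mu\{f<g\}\le1/(r+1)$ for every $f\in\mathcal C$. Let $M(i)$ be a median
of $g(i)$. Then $\mu\{f<M\}\le2/(r+1)$ for every $f\in\mathcal C$. For independent
copies $g_1,\dots,g_r$ of $g$, some outcome has $\mu\{\min_lg_l>M\}\le2^{-r}$. Take
$r$ with $2/(r+1)+2^{-r}\le\kappa$ and put $k=r^2$.
\end{proof}

Until Lemma \ref{lem:cells} has been proved we consider one unit vector $y\in Y$ and
write $E=E_y$. Choose a finite subset $I_0$ of the support of $\mu_y$ with
$\mu_y(I_0)\approx1$. Let $\mu$ be $\mu_y$ conditioned on $I_0$, and let
$\|\cdot\|_1$ be the norm of $L_1(\mu)$. Functions on $I_0$ are extended by zero.
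For a partition $\cS$ of $I_0$, let $\cS(i)$ be the cell containing $i$, let
$E_\cS$ be the conditional expectation, and put
\[
b(\cS)=1-\sum_{S\in\cS}\langle P(\chi_Sy),\chi_SJy\rangle .
\]
Let $\sigma\colon I_0\to\{-1,1\}$ be a random function that is constant on cells and
has $\Ave\sigma(i)\sigma(i')=0$ for $i,i'$ in different cells. Since
$|E\sigma|\le 1$,
\begin{equation}\label{eq:b}
b(\cS)=1-\Ave\langle P(\sigma y),\sigma Jy\rangle\approx\Ave\|\sigma-E\sigma\|_1 .
\end{equation}
If $\sigma=\prod_{l=1}^k\sigma_l$ is a product of a fixed number of sign functions,
comparison with the invariant function $\prod E\sigma_l$ gives
$\|\sigma-E\sigma\|_1\lesssim2\sum\|\sigma_l-E\sigma_l\|_1$. Therefore
\begin{equation}\label{eq:join}
b(\cS_1\vee\dots\vee\cS_k)\lesssim2\sum_{l=1}^k b(\cS_l)
\qquad\mbox{and}\qquad\|f-Ef\|_1\lesssim4b(\cS)
\end{equation}
for every $\cS$-measurable $f$ with $|f|\le1$. For the first estimate multiply
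independent random signs. For the second we may assume by convexity that $|f|=1$,
and we write $f=\sigma\cdot(\sigma f)$, where $\sigma$ has independent signs on the
cells.

\begin{lemma}\label{lem:correct}
Let $\kappa\in(0,1)$ be fixed and $b(\cS)\lesssim\kappa^2/20$. Then there is a
partition $\cS'$ with $b(\cS')\approx0$ such that
$\mu(\cS'(i))\le(1+\kappa)\mu(\cS(i))$ for all $i$ outside a set of measure
$\lesssim2\kappa$.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_N$ be the cells. For $\theta\in\{-1,1\}^N$ put
$h_\theta=E(\sum\theta_j\chi_{S_j})$, and expand $h_\theta=\sum_Ac_Aw_A(\theta)$ in
the Walsh functions $w_A(\theta)=\prod_{j\in A}\theta_j$. The coefficients $c_A$ are
functions on $I_0$ with $\sum c_A^2\le1$. The functions
\[
g_\theta=\Ave_{\theta'}h_{\theta'}h_{\theta\theta'}=\sum_Ac_A^2w_A(\theta)
\qquad\mbox{and}\qquad u=\Ave_\theta g_\theta^2=\sum_Ac_A^4
\]
are invariant. Fix $t\in(2/3,3/4)$ with $\hat\mu_y\{\hat u=t\}=0$, and put
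$G=\{u>t\}$. Then $\chi_G$ is invariant.

For $i\in G$ there is a unique $A(i)$ with $c_{A(i)}(i)^2>2/3$, and
$w_{A(i)}(\theta)g_\theta(i)>1/3$ for all $\theta$. So on $G$ the function
$w_{A(\cdot)}(\theta)$ is the truncation of $3g_\theta$ at $\pm1$. It follows that
$\chi_Gw_{A(\cdot)}(\theta)\pm\chi_{I_0\setminus G}$ is invariant. Let $\cS'$
consist of $I_0\setminus G$ and the level sets of $A(\cdot)$ in $G$. Choosing
$\theta$ and the sign at random, we get $b(\cS')\approx0$ from (\ref{eq:b}).

Let $j(i)$ be the index with $i\in S_{j(i)}$. By (\ref{eq:b}), the nonnegative
function $1-c_{\{j(i)\}}(i)$ has integral $\approx b(\cS)$. So
$c_{\{j(i)\}}(i)>0.95$ outside a set of measure $\lesssim\kappa^2$. At such points
$i\in G$ and $A(i)=\{j(i)\}$. With $S_j'=\{i\in G: A(i)=\{j\}\}$, both
$\sum\mu(S_j\setminus S_j')$ and $\sum\mu(S'_j\setminus S_j)$ are therefore
$\lesssim\kappa^2$. The cells $S_j$ with $\mu(S_j')>(1+\kappa)\mu(S_j)$ thus have
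total measure $\lesssim\kappa$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:partition}
There is a partition $\cS$ of $I_0$ with $\|Em-E_\cS m\|_1\approx0$ for all bounded
$m$.
\end{proposition}
\begin{proof}
Fix $\kappa\in(0,1)$ and let $k$ be as in Lemma \ref{lem:committee}. Apply that lemma
to the functions $i\mapsto\mu(\cT(i))$, where $\cT$ runs through the partitions with
$b(\cT)\le\kappa^2/(40k)$. The trivial partition is one of these. Let $\cS$ be the
common refinement of the $k$ partitions obtained.

Suppose that $\chi_A$ is invariant and put $\cT=\cS\vee\{A,I_0\setminus A\}$. By
(\ref{eq:join}), both $b(\cS)$ and $b(\cT)$ are $\lesssim\kappa^2/20$. The partition
$\cT'$ given by Lemma \ref{lem:correct} belongs to the family considered above.
Hence
\[
\mu(\cS(i))\le\mu(\cT'(i))\le(1+\kappa)\mu(\cT(i))
\]
outside a set of measure $\lesssim3\kappa$. Since
$|\chi_A-E_\cS\chi_A|(i)=1-\mu(\cT(i))/\mu(\cS(i))$, we obtain
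$\|\chi_A-E_\cS\chi_A\|_1\lesssim4\kappa$.

Let $0\le m\le1$. Applying this to level sets of $Em$ gives
$\|Em-E_\cS Em\|_1\lesssim4\kappa$. On the other hand, with $f=\sgn E_\cS(m-Em)$,
Lemma \ref{lem:local}(a) and (\ref{eq:join}) give
\[
\|E_\cS(m-Em)\|_1=\mu(f(m-Em))\approx\mu((f-Ef)m)\lesssim\kappa .
\]
Thus $\sup_{0\le m\le1}\|Em-E_\cS m\|_1\lesssim5\kappa$. As $\kappa$ was arbitrary,
a partition that minimizes this supremum for each $n$ is as required.
\end{proof}

The cells of this partition may have negligible measure, and in general $\chi_SJy$
need not be close to a multiple of $J(\chi_Sy)$. Nevertheless most cells carry
atoms. Write $\mu_S$ for $\mu_y$ conditioned on $S$.

\begin{lemma}\label{lem:cells}
Let $\cS$ be as in Proposition \ref{prop:partition}. After discarding cells of
negligible total measure, for each remaining cell $S$ there is an atom $a$ with
$\mu_a\approx\mu_S$.
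\end{lemma}
\begin{proof}
Let $e_S$ be the maximum of
\[
\langle P(fy),gJy\rangle/\mu_y(S)-\mu_S(f)\mu_S(g)
\]
over all $f,g$ with $|f|,|g|\le\chi_S$. If $f$ and $g$ are the sums of the
maximizers and $\sigma$ has independent signs on the cells, then
\[
\sum_S\mu_y(S)e_S=\Ave\big[\langle P(\sigma fy),\sigma gJy\rangle
-\mu_y(\sigma g\,E_\cS(\sigma f))\big]\approx0 .
\]
So we may assume that $e_S\approx0$ for all remaining cells.

Let $S$ be one of them. Put $u=\chi_Sy$ and $u^*=\chi_SJy/\mu_y(S)$, so that
$uu^*=\mu_S$. Choose $L\ge1$ with $1/L\approx0$ and $L^2e_S\approx0$. Let $K$ be the
convex set of functions $f$ on $S$ with $0\le f\le L$ and $\mu_S(f)=1$, and put
\[
\alpha=\min_{f\in K}\|fu\|,\qquad\beta=\min_{g\in K}\|gu^*\| .
\]
Then $\|P\|\alpha\beta\ge1-L^2e_S$, so $\alpha\beta\gtrsim1$.

By the Hahn--Banach theorem there is a unit functional $x^*$ with
$\langle fu,x^*\rangle\ge\alpha$ for all $f\in K$. The set
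$A=\{i\in S: u(i)x^*(i)<\alpha\mu_S(i)\}$ has $\mu_S(A)<1/L$, since otherwise
$\chi_A/\mu_S(A)$ would lie in $K$. On $S\setminus A$ we have
$\alpha|u^*|\le|x^*|$. Arguing in the same way with $\beta$, we find $C\subset S$
with
\[
\mu_S(C)\approx1,\qquad\|\chi_Cu^*\|\le1/\alpha,\qquad\|\chi_Cu\|\le1/\beta .
\]
The vectors $v=\beta\chi_Cu$ and $v^*=\chi_Cu^*/\beta$ have norm $\lesssim1$, and
$\langle v,v^*\rangle\approx1\approx\langle Pv,v^*\rangle$. By (\ref{eq:norming}),
$a=Pv/\|Pv\|$ satisfies $a\approx v$ and $Ja\approx v^*$. So $\mu_a\approx\mu_S$.
For all bounded $m$ and $g$,
\[
\mu_a(gE_am)\approx\langle P(mv),gv^*\rangle\approx\mu_a(m)\mu_a(g).
\]
Hence $\mu_a(|E_am-\mu_a(m)|)\approx0$, and $a$ is an atom by (\ref{eq:null}).
\end{proof}

We now let $y$ vary. By uniformity there is one negligible $\gamma$ such that, for
every unit vector $y\in Y$, Proposition \ref{prop:partition} and
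Lemma \ref{lem:cells} hold with atoms satisfying $\Delta(a)\le\gamma$. Among the unit
vectors of $Y$ with $\Delta(a)\le\gamma$, choose a maximal family
$(a_j)_{j\in\Gamma}$ whose measures $\mu_j=\mu_{a_j}$ are at mutual distance at
least $1$. By Lemma \ref{lem:local}(d), if $\Delta(a)\le\gamma$ then
$\mu_a\approx\mu_j$ for some $j$.

For a unit vector $y\in Y$, give each remaining cell $S$ a label $j$ with
$\mu_j\approx\mu_S$, and give the rest of $I$ one arbitrary label. This defines
$\tau_y\colon I\to\Gamma$ with finite range. With $S_j=\tau_y^{-1}(j)$ and
$s_j(y)=\mu_y(S_j)$ we have
\begin{gather}
\sum_j\|\chi_{S_j}\mu_y-s_j(y)\mu_j\|\approx0,\qquad\mbox{so that}\qquad
\sum_js_j(y)\mu_j(I\setminus S_j)\approx0,\label{eq:label1}\\
\int|E_ym(i)-\mu_{\tau_y(i)}(m)|\,d\mu_y(i)\approx0
\quad\mbox{for all bounded }m.\label{eq:label2}
\end{gather}
It follows that bounded functions of $\tau_y$ are invariant for $y$. For $y=a_j$ we
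may and do take $\tau_y\equiv j$. We put $\tau_{ty}=\tau_y$ for $t>0$ and $s(0)=0$.
Then the vectors $s(y)=(s_j(y))_j$, $y\in Y$, form a subset of $\ell_1(\Gamma)_+$
that is closed under positive scalar multiples and contains the unit vector basis.

\begin{lemma}\label{lem:agree}
If $y,y'\in Y$ are bounded and nonzero, then
$(\mu_y\wedge\mu_{y'})\{\tau_y\ne\tau_{y'}\}\approx0$.
\end{lemma}
\begin{proof}
Write $\lambda=\mu_y\wedge\mu_{y'}$, $\tau=\tau_y$ and $\tau'=\tau_{y'}$, with level
sets $S_j$ and $S'_j$. By (\ref{eq:label2}) and Lemma \ref{lem:local}(b),
\begin{equation}\label{eq:agree}
\int|\mu_{\tau(i)}(m)-\mu_{\tau'(i)}(m)|\,d\lambda(i)\approx0
\quad\mbox{for all bounded }m .
\end{equation}
Take $m=\sum\theta_j\chi_{S_j}$ with independent signs, multiply the difference by
$\theta_{\tau(i)}$, and average. This gives
$\int|\mu_{\tau(i)}(S_{\tau(i)})-\mu_{\tau'(i)}(S_{\tau(i)})|\,d\lambda(i)\approx0$.
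Combine this with (\ref{eq:label1}), and then interchange $y$ and $y'$. We find that,
for $i$ outside a $\lambda$-negligible set, $\mu_{\tau(i)}$ and $\mu_{\tau'(i)}$ both
give mass at least $0.9$ to $S_{\tau(i)}\cap S'_{\tau'(i)}$.

Now define $m=\sgn(\mu_j-\mu_{j'})$ on each $S_j\cap S'_{j'}$. At those of the above
points where $\tau(i)\ne\tau'(i)$, the integrand in (\ref{eq:agree}) is at least
$1-0.4$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:onto}
For every finitely supported probability vector $s$ on $\Gamma$ there is $y\in Y$
with $s(y)\approx s$.
\end{lemma}
\begin{proof}
Put $D(s)=\inf_{y\in Y}\|s-s(y)\|$. Suppose first that $s=u+u'$ with
$0\le u\le s(y)$ and $0\le u'\le s(y')$, where $y$ and $y'$ are bounded. The
functions $f=(u/s(y))\circ\tau_y$ and $f'=(u'/s(y'))\circ\tau_{y'}$, with $0/0=0$,
are invariant. Let $v$ be as in Lemma \ref{lem:local}(c). By Lemma \ref{lem:agree},
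the image of $f\mu_y$ under $\tau_v$ differs negligibly from its image under
$\tau_y$, which is $u$. The same holds for $u'$, so $s(v)\approx s$. By uniformity
there is a negligible $\rho\ge0$ such that
\begin{equation}\label{eq:D}
D(s)\le D(u)+D(u')+\rho
\end{equation}
whenever $0\le s\le u+u'$ and $u,u'\ge0$ have norm at most $2$.

Now consider a single $n$ for which $\rho<1/9$. Let $D_N$ be the supremum of $D(s)$
over all $s\ge0$ with $\|s\|\le1$ and at most $N$ nonzero entries. Then $D_1=0$, and
$D_{N+1}\le D_N+\rho$ by (\ref{eq:D}). Next apply (\ref{eq:D}) with $u=s(y)$ an
almost best approximation to $s$, and with $u'=(s-u)_+$. The support of $u'$ lies in
that of $s$, so $D(u')\le D_N\|s-u\|$. This gives $D_N\le D_N^2+\rho$ for every $N$.
If $D_N\le2\rho$, then $D_{N+1}\le3\rho$, and so $D_{N+1}\le9\rho^2+\rho\le2\rho$.
Hence $D_N\le2\rho$ for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
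By Lemma \ref{lem:onto} and (\ref{eq:label1}), $\|\max_js_j\mu_j\|\approx1$ for every
finitely supported probability vector $s$. Lemma \ref{lem:dor} gives disjoint sets
$W_j$ with $\inf_j\mu_j(W_j)\approx1$. Enlarging one of them, we may assume that
they cover $I$.

Let $\sigma=\sum\theta_j\chi_{W_j}$ with $\theta_j=\pm1$, and let $y\in Y$ be a unit
vector. By (\ref{eq:label1}), $\sigma$ agrees with the invariant function
$\theta\circ\tau_y$ outside a $\mu_y$-negligible set. Hence $\sigma\bY=\bY$, and
$\sigma P\sigma\approx P$ by (\ref{eq:unique}). Averaging over $\theta$ shows that
$P_0=\sum_j\chi_{W_j}P\chi_{W_j}$ satisfies $P_0\approx P$. In particular
$P_0^2\approx P_0$. So the binomial series defines a projection
\[
Q=\tfrac12+(P_0-\tfrac12)\big(1+4(P_0^2-P_0)\big)^{-1/2},
\]
which commutes with each $\chi_{W_j}$ and satisfies $Q\approx P$.

Suppose that some $Q\chi_{W_j}$ has rank at least two. Its range then contains a
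unit vector $x$ with $\langle x,Ja_j\rangle=0$. Put $y=Px\approx x$. Since
$\mu_y(W_j)\approx1$, (\ref{eq:label1}) forces $s_j(y)\approx1$ and
$\mu_y\approx\mu_j$. This contradicts Lemma \ref{lem:local}(d). Thus $Q$ is an
averaging projection.
\end{proof}

\section{Almost contractive projections on iterated sums}\label{sec:4}
For $\bp=(p_1,\dots,p_d)\in(1,\infty)^d$, let
$\ell_\bp=\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_d}))$, a sequence space on $\NN^d$. To
apply Theorem \ref{thm:transfer} we must understand contractive projections on its
ultrapower, which is not atomic. So we first work in function spaces, where the
results of \cite{LRG} are not available.

\subsection{Mixed-norm function spaces}
Let $\cF_0\subset\cF_1\subset\dots\subset\cF_d$ be $\sigma$-algebras on a
probability space $(\Omega,\cF_d,\mu)$, with $\cF_0$ trivial. Define
\[
\nu_df=|f|,\qquad\nu_{k-1}f=\EE\big((\nu_kf)^{p_k}\,|\,\cF_{k-1}\big)^{1/p_k},
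\]
and let $X=L_\bp(\mu)$ be the function space with norm $\nu_0$. It is
$(\min p_k)$-convex and $(\max p_k)$-concave with constants one, so it is uniformly
convex and uniformly smooth \cite[Theorem 1.f.1]{LT}. Its dual is defined in the same
way from the conjugate exponents $p_k^*$, with maps $\nu_k^*$. The space $\ell_\bp$
is lattice isometric to a space of this kind. We write $X(\cG)$ for the
$\cG$-measurable part of $X$.

In this subsection $p=p_1$, and we rescale $J$ to be the derivative of
$\|\cdot\|^p/p$. This does not change $JY$ for a subspace $Y$. With
$r_l=\nu_lf/\nu_{l-1}f$ and $0/0=0$,
\begin{equation}\label{eq:J}
Jf=\sgn(f)(\nu_1f)^{p-1}\prod_{l=2}^dr_l^{p_l-1},\qquad
\nu_k^*(Jf)=(\nu_1f)^{p-1}\prod_{l=2}^kr_l^{p_l-1}\quad(k\ge1).
\end{equation}
In particular $\EE(fJf|\cF_1)=(\nu_1f)^p$. If $\|f\|=1$, the probability measure
$\mu_f=fJf\,\mu$ has density $\prod_{l=1}^d r_l^{p_l}$. Downward induction on $k$
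shows that $\nu_k(gf)$ is $\nu_kf$ times the function $\nu_kg$ computed with respect
to $\mu_f$. Hence
\begin{equation}\label{eq:density}
\|gf\|=\|g\|_{L_\bp(\mu_f)} .
\end{equation}

\begin{theorem}\label{thm:exact}
If no $p_k$ equals $2$, then every contractive projection $P$ on $L_\bp(\mu)$ with
$P1=1$ is a conditional expectation.
\end{theorem}

In terms of the range $Y$, the conclusion says that $Y=X(\cG)$ and $JY=X^*(\cG)$ for
some $\cG$. The proof is by induction on $d$ and uses three lemmas. For a
1-complemented subspace $W$ of $X$ we identify $W^*$ with $JW$. Let $\fg(W)$ be the
set of bounded operators $T$ on $W$ such that
\[
Je^{tT}=e^{(p-1)tT^*}J\qquad\mbox{for all real }t .
\]
Such an operator satisfies
\begin{equation}\label{eq:flow}
\|e^{tT}x\|^p=\langle e^{ptT}x,Jx\rangle .
\end{equation}

\begin{lemma}\label{lem:lie}
The set $\fg(W)$ is a linear space without nonzero nilpotent elements. If $p\ne2$,
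its elements commute.
\end{lemma}
\begin{proof}
Linearity follows from the formula $e^{S+T}=\lim_N(e^{S/N}e^{T/N})^N$. For a unit
vector $x$, iterating (\ref{eq:flow}) gives
\begin{equation}\label{eq:iterate}
\|e^{tT}x\|\le\|e^{p^NtT}x\|^{1/p^N}\qquad(N\in\NN).
\end{equation}
If $T$ is nilpotent, the right side tends to $1$. Then the polynomial $e^{tT}$ is
bounded, so $T=0$.

Let $C=ST-TS$ with $S,T\in\fg(W)$. The formula
$e^{C}=\lim_N(e^{S/N}e^{T/N}e^{-S/N}e^{-T/N})^{N^2}$, applied to $tS$ and $T$, gives
$Je^{tC}=e^{-(p-1)^2tC^*}J$. Hence
\[
\|e^{tC}x\|^p=\langle e^{p(2-p)tC}x,Jx\rangle .
\]
Differentiating at $t=0$ gives $\langle Cx,Jx\rangle=0$ for all $x$, as $p\ne1$. So
each $e^{tC}$ is an isometry. If $p\ne2$, the last display now shows that
$\langle e^{tC}x,Jx\rangle=\|x\|^p$ for all $t$. By strict convexity $e^{tC}x=x$, and
$C=0$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $\bp\in(1,\infty)^d$, let $P$ be a contractive projection of $X$ onto $Y$, and
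let $m\in L_\infty(\cF_1)$. Then the operator $T_my=P(my)$ belongs to $\fg(Y)$.
\end{lemma}
\begin{proof}
For $y\in Y$ put $y_t=e^{tT_m}y$, $y_t^*=e^{(p-1)tT_m^*}Jy$ and
\[
g_t=(\nu_1y_t)^p/p+(\nu_1^*y_t^*)^{p^*}/p^*-\EE(y_ty_t^*|\cF_1).
\]
By the inequalities of H\"older and Young, $g_t\ge0$, and $g_t=0$ exactly when
$y_t^*=Jy_t$. Since $Jy_t,y_t^*\in JY$ and $J^{-1}y_t^*\in Y$,
\[
\frac{d}{dt}\int g_t\,d\mu=\langle my_t,Jy_t\rangle
+(p-1)\langle mJ^{-1}y_t^*,y_t^*\rangle-p\langle my_t,y_t^*\rangle
=p\int mg_t\,d\mu .
\]
As $g_0=0$, Gronwall's inequality gives $g_t=0$ for all $t$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $d\ge2$ and suppose that Theorem \ref{thm:exact} holds for $(p_2,\dots,p_d)$.
Let $V\ni1$ be a 1-complemented subspace of $X$, and let $\cH\subset\cF_1$ be a
$\sigma$-algebra. Suppose that $V$ and $JV$ are $L_\infty(\cH)$-modules and that
$\nu_1v$ is $\cH$-measurable for all $v\in V$. Then $V=X(\cG)$ and $JV=X^*(\cG)$ for
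some $\cG\supset\cH$.
\end{lemma}
\begin{proof}
Let $Z$ be the space defined by $p_2,\dots,p_d$ and $\cF_2,\dots,\cF_d$. Then
$\|f\|_Z=\|\nu_1f\|_{p_2}$, and $J_Zf=(\nu_1f)^{p_2-p}Jf$ is a duality map of $Z$,
where $Jf$ is given by (\ref{eq:J}). Let $V_Z$ consist of the elements of $Z$ of the
form $hv$, with $v\in V$ and $h$ any $\cH$-measurable function. Define
$V_Z'\subset Z^*$ in the same way from $JV$. Both are linear, and $J_ZV_Z=V_Z'$.

A function $f\in Z$ lies in $V_Z$ if and only if $\nu_1f$ is $\cH$-measurable and
$f/(1+\nu_1f)\in V$. By bounded convergence, $V_Z$ is therefore closed. So it is
1-complemented, and by hypothesis $V_Z=Z(\cG)$ and $V_Z'=Z^*(\cG)$ for some $\cG$,
which contains $\cH$. The description of $V_Z$ just given shows that $V$ consists of
$\cG$-measurable functions and contains $L_\infty(\cG)$. Hence $V=X(\cG)$, and in
the same way $JV=X^*(\cG)$.
\end{proof}

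\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $d=1$ this is Ando's theorem. Let $d\ge2$ and let $Y$ be the range of $P$.

\emph{Step 1: enlarging $Y$.} Let $M$ be the space of sums $\sum\chi_Ay_A$, where $A$
runs through a finite $\cF_1$-measurable partition and $y_A\in Y$. By (\ref{eq:J}),
$J(\sum\chi_Ay_A)=\sum\chi_AJy_A$. So $JM$ is linear, and the closure $W$ of $M$ is
1-complemented. Lemma \ref{lem:module} with $\cH=\cF_1$ gives $W=X(\cG)$ and
$JW=X^*(\cG)$.

\emph{Step 2: each $T=T_m$ extends to an element of $\fg(W)$.} By
Lemmas \ref{lem:lie} and \ref{lem:compress}, $T$ commutes with $T_{\chi_A}$ for
$A\in\cF_1$. Thus
\[
\langle\chi_Ae^{tT}y,y^*\rangle=\langle\chi_Ay,e^{tT^*}y^*\rangle
\qquad(y\in Y,\ y^*\in JY).
\]
Since $M$ and $JM$ separate each other's points, the formulas
$U_t\sum\chi_Ay_A=\sum\chi_Ae^{tT}y_A$ and
$U_t^*\sum\chi_Ay^*_A=\sum\chi_Ae^{tT^*}y^*_A$ define mutually adjoint linear groups
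on $M$ and $JM$. They satisfy $JU_t=U^*_{(p-1)t}J$. So (\ref{eq:flow}) and
(\ref{eq:iterate}) hold for $U_t$.

For a unit vector $x\in M$ we have $\|U_tx\|\le C_xe^{|t|\|T\|}$, with a constant
depending on $x$. By (\ref{eq:iterate}), $\|U_t\|\le e^{|t|\|T\|}$. Then
$\langle U_tx,Jx\rangle=\|U_{t/p}x\|^p\ge e^{-|t|\|T\|}$, and uniform convexity
gives $\|U_t-1\|\to0$ as $t\to0$. Hence $U_t$ extends to a norm continuous group on
$W$. Its generator lies in $\fg(W)$ and extends $T$; we denote it by $T$ again.

\emph{Step 3: $T$ is a multiplication operator.} Let $S\in\cG$ have positive measure
and let $x\in W$ have support $S$. The sets $F_k=\{\nu_{k-1}x>0=\nu_kx\}\in\cF_k$,
$1\le k\le d$, depend only on $S$ and partition $S^c$. Put $x_t=e^{tT}x$. Along a
suitable sequence $t\to0$ we have, almost everywhere on $F_k$, that $\nu_kx_t=O(t)$
and $\nu_lx_t\to\nu_lx>0$ for $l<k$. If $p_k>2$, then (\ref{eq:J}) gives
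$\nu_k^*(Jx_t)=o(t)$ on $F_k$. Since $(Jx_t-Jx)/t\to(p-1)T^*Jx$ in norm, $T^*Jx$
vanishes on $F_k$. If $p_k<2$, the same argument in $X^*$ shows that $Tx$ vanishes
on $F_k$.

The vectors $x$ and $Jx$ considered here are dense in $\chi_SW$ and $\chi_SW^*$. It
follows that $\int_{S^c}(T\chi_Sw)(T^*\chi_Sw^*)\,d\mu=0$ for all $w\in W$ and
$w^*\in W^*$, that is, $\chi_ST\chi_{S^c}T\chi_S=0$. With
$\sigma=\chi_S-\chi_{S^c}$, the operator
\[
R=\tfrac12(T-\sigma T\sigma)=\chi_ST\chi_{S^c}+\chi_{S^c}T\chi_S
\]
lies in $\fg(W)$ and satisfies $R^3=0$. By Lemma \ref{lem:lie}, $R=0$. So $T$
commutes with every $\chi_S$, and it is multiplication by the bounded function
$\xi_m=T1=Pm$.

\emph{Step 4: changing the filtration.} Let $\cH\subset\cG$ be generated by the
functions $\xi_m$, $m\in L_\infty(\cF_1)$. Both $Y$ and $JY$ are invariant under
multiplication by each $\xi_m$, so they are $L_\infty(\cH)$-modules. For
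$x_0,x_1\in W$ put $x_s=(1-s)x_0+sx_1$. The identity
\[
\langle hx_1,Jx_1\rangle-\langle hx_0,Jx_0\rangle
=p\int_0^1\langle h(x_1-x_0),Jx_s\rangle\,ds
\]
holds for $h=e^{p\xi_m}$, where it is the fundamental theorem of calculus for
$\|e^{\xi_m}x_s\|^p$. These functions $h$ are closed under products, so by the
monotone class theorem it holds for all $h\in L_\infty(\cH)$. Take $h=\chi_A$,
$x_0=\chi_Ax$ and $x_1=x$, and argue in the same way in the dual. We get
\begin{equation}\label{eq:additive}
\|\chi_Ax\|^p=\int_AxJx\,d\mu=\|\chi_AJx\|^{p^*}\qquad(A\in\cH,\ x\in W).
\end{equation}
In particular $J\chi_A=\chi_A$. So (\ref{eq:density}) gives
$\|\chi_Af\|^p=\mu(A)\|f\|^p_{L_\bp(\mu(\cdot|A))}$.

Let $\mathcal A$ be a finite subalgebra of $\cH$. By the last formula, the mixed
norm of $f$ for the $\sigma$-algebras $\cF_k\vee\mathcal A$, $1\le k\le d$, equals
$(\sum_A\|\chi_Af\|^p)^{1/p}$, with the sum over the atoms of $\mathcal A$. For
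$f\in W$ this is $\|f\|$, by (\ref{eq:additive}). Let $X'$ be the mixed-norm space
for the $\sigma$-algebras $\cF_k'=\cF_k\vee\cH$. Martingale convergence for bounded
$f$, followed by monotone convergence, shows that $X'$ and $X$ have the same norm on
$\cG$-measurable functions. The same holds for their duals. Hence their duality maps
agree on $W$, and $Y$ is 1-complemented in $X'$.

Finally, for $m\in L_\infty(\cF_1)$, $h\in L_\infty(\cH)$ and $y\in Y$,
\[
\int mh\,yJy\,d\mu=\langle P(mhy),Jy\rangle=\int\xi_mh\,yJy\,d\mu .
\]
Taking $y=1$ shows that $\xi_m=\EE(m|\cH)$. The identity then says that
$\EE(yJy|\cF_1')=\EE(yJy|\cH)$. So $\nu_1y$, computed in $X'$, is $\cH$-measurable.
Lemma \ref{lem:module} applied in $X'$ gives $Y=X'(\cG_0)$ and $JY=X'^*(\cG_0)$. As
$\cG_0\subset\cG$, we may replace $X'$ by $X$ here, and the proof is complete.
\end{proof}

\subsection{Sums of arbitrary depth}
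\begin{theorem}\label{thm:iter}
Let $p_1,\dots,p_d\in(1,\infty)\setminus\{2\}$ and $\epsilon>0$. There is $\delta>0$
such that every projection of norm at most $1+\delta$ on $\ell_\bp$, or on any
subspace spanned by part of its basis, is within $\epsilon$ of an averaging
projection.
\end{theorem}
\begin{proof}
Otherwise there are counterexamples $P_n$ with $\|P_n\|\to1$. By
Theorem \ref{thm:transfer}, it suffices to show that $\bP$ respects intervals.

Let $y\in\bY$ and $|x|\le|y|$. Start with the span of $y$ and $\bP x$, and
alternately take closed linear spans of the images under $J$ and $J^{-1}$. After
countably many steps we obtain a separable closed subspace $Y_0\subset\bY$ that
contains $y$ and $\bP x$ and for which $JY_0$ is linear. Choose a unit vector
$z\in Y_0$ whose band $Z$ contains $Y_0$.

By (\ref{eq:density}), $\|mz\|=\|m\|_{L_\bp(\mu_z)}$ for each $n$, where $\cF_k$ is
generated by the first $k$ coordinates of $\NN^d$. Conditional expectations of
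bounded functions pass to the ultraproduct, if we use the $\sigma$-algebra generated
by the ultraproducts of sets in $\cF_k$. Hence $Z=L_\bp(\hat\mu_z)$, with $z$
corresponding to $1$. By Theorem \ref{thm:exact}, $Y_0=Z(\cG)$ and $JY_0=Z^*(\cG)$.
Now $x\in Z$, $\bP x\in Y_0$, and $x-\bP x$ annihilates $JY_0$. So
$\bP x=\EE(x|\cG)$, and $|\bP x|\le\EE(|y|\,|\,\cG)=|y|$.
\end{proof}

The condition on the exponents is necessary, as the orthogonal projection onto the
plane $x_1+x_2+x_3=0$ in $\ell_2^3$ shows.

\subsection{The spaces $\ell_p(\ell_q)$}
The averaging projection in Theorem \ref{thm:iter} may have norm larger than one.
For $d=2$ we now remove this defect. We return to the conventions of
Section \ref{sec:2}, with $X=\ell_p(\ell_q)$ and $1<q<p<\infty$.

Let $Qx=\sum_j\langle x,u_j^*\rangle u_j$ be an averaging projection with
$\|Q\|\approx1$ and $\|u_j\|=1$. Put $t=p/q>1$ and $\xi_j(k)=\|u_j(k)\|_q^q$, so that
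$\xi_j$ is a unit vector of $\ell_t$. For a unit vector $y=\sum c_ju_j$ we have
$Jy\approx Q^*Jy$. Hence $\mu_y\approx\sum s_ju_ju_j^*$, where $s_j=\mu_y(W_j)$. In
particular $u_ju_j^*\approx\mu_{u_j}$. Summing over the inner coordinate in each
block, we obtain
\begin{equation}\label{eq:profile}
\sum_j\|b_j\xi_jF^{t-1}-s_j\xi_j^t\|_{\ell_1}\approx0,\qquad
s_j=b_j\langle\xi_j,F^{t-1}\rangle,
\end{equation}
whenever $b_j=|c_j|^q$ and $F=\sum b_j\xi_j$ is a unit vector of $\ell_t$.

\begin{lemma}\label{lem:classes}
There are a set $\Lambda$ of indices, a map $j\mapsto\alpha(j)\in\Lambda$, and
disjoint sets $B_\alpha\subset\NN$, $\alpha\in\Lambda$, such that
$\xi_j\approx\chi_{B_{\alpha(j)}}\xi_{\alpha(j)}$ for all $j$.
\end{lemma}
\begin{proof}
Let $G=\sum_{i\ne j}b_i\xi_i$ be bounded, with $b_i\ge0$. Apply (\ref{eq:profile})
to the normalization $F$ of $\xi_j+G$. It shows that, in the ultrapower of $\ell_t$,
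the ratio $\xi_j/F$ takes only one nonzero value. Therefore, in the ultrapower,
\begin{equation}\label{eq:multiple}
G-\langle G,\xi_j^{t-1}\rangle\xi_j\mbox{ is disjoint from }\xi_j .
\end{equation}
In particular, either $\xi_i\approx\xi_j$ or $\xi_i\wedge\xi_j\approx0$. Let
$(\xi_\alpha)_{\alpha\in\Lambda}$ be a maximal subfamily with mutual distances at
least $1$. Each $\xi_j$ is then $\approx\xi_{\alpha(j)}$ for some $\alpha(j)$.

For finite $A\subset\Lambda$, let $M(A)$ be the norm of the map
$b\mapsto\sum_{\alpha\in A}b_\alpha\xi_\alpha$ from $\ell_t(A)$ to $\ell_t$, and put
$\kappa(A)=M(A)^{t/(t-1)}\geq1$. We claim that
\begin{equation}\label{eq:gap}
\kappa(A)\le3/2\quad\Longrightarrow\quad\kappa(A\cup\{\beta\})\approx1
\quad\mbox{for all }\beta\in\Lambda\setminus A .
\end{equation}

Choose $b\ge0$ at which $M(A)$ is attained, scaled so that $F=\sum g_\alpha$ has
norm one, where $g_\alpha=b_\alpha\xi_\alpha$. Differentiation gives
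$s_\alpha=M(A)^tb_\alpha^t$. With $\kappa=\kappa(A)$, (\ref{eq:profile}) becomes
\[
\sum_{\alpha,k}g_\alpha(k)F(k)^{t-1}
\big|1-(\kappa g_\alpha(k)/F(k))^{t-1}\big|\approx0 .
\]
The weights $g_\alpha(k)F(k)^{t-1}$ sum to one. Thus
$g_\alpha(k)/F(k)\approx1/\kappa\ge2/3$, except for pairs $(\alpha,k)$ of negligible
total weight. For each $k$ at most one $\alpha$ can have this property. Hence
$1\lesssim\sum_kF(k)^t/\kappa=1/\kappa$, and $\kappa(A)\approx1$.

Now let $G=\sum_{\alpha\in A}b_\alpha\xi_\alpha$ with $b\ge0$ and $\|b\|_t\le1$. The
numbers $\langle\xi_\alpha,\xi_\beta^{t-1}\rangle$ are uniformly negligible. So we
can split the sum as $G=G'+G''$ with
$\langle G',\xi_\beta^{t-1}\rangle\approx\langle G'',\xi_\beta^{t-1}\rangle$; call
the common limit $c$. By (\ref{eq:multiple}), $G'\wedge G''\ge c\xi_\beta$ in the
ultrapower. But $\|G\|^t\lesssim\|b\|_t^t\le\|G'\|^t+\|G''\|^t$, so $G'$ and $G''$
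are disjoint there. Hence $c=0$, and $G$ is disjoint from $\xi_\beta$. This proves
(\ref{eq:gap}).

By uniformity and induction on the size of $A$, we have $\sup_AM(A)\approx1$. For a
finitely supported probability vector $s$ put $g_\alpha=s_\alpha^{1/t}\xi_\alpha$.
By H\"older's inequality,
\[
1=\sum_\alpha\|g_\alpha\|_t^t
\le\|\max_\alpha g_\alpha\|_t^{t-1}\Big\|\sum_\alpha g_\alpha\Big\|_t .
\]
So $\|\max_\alpha s_\alpha\xi_\alpha^t\|_{\ell_1}\approx1$, and Lemma \ref{lem:dor}
supplies the sets $B_\alpha$.
\end{proof}

\begin{proposition}\label{prop:contractive}
There are disjoint unit vectors $v_j$, any two of which have equal or disjoint
profiles, such that $Rx=\sum_j\langle x,Jv_j\rangle v_j$ is a contractive projection
and $R\approx Q$.
\end{proposition}
\begin{proof}
Let $a_\alpha$ be $\chi_{B_\alpha}\xi_\alpha^{1/q}$ normalized in $\ell_p$. Let
$u_j'$ be the restriction of $u_j$ to the rows $k\in B_{\alpha(j)}$. By
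(\ref{eq:profile}), Lemma \ref{lem:classes} and (\ref{eq:null}),
\begin{equation}\label{eq:restrict}
\sum c_ju_j'\approx\sum c_ju_j\qquad\mbox{whenever }\Big\|\sum c_ju_j\Big\|=1 .
\end{equation}
Choose a negligible $\rho>0$ such that the profile of each $u_j'$ is within $\rho$
of $a_{\alpha(j)}$. Let $u_j''$ be a restriction of $u_j'$ to a finite set, with
$\|u_j'-u_j''\|\le\rho$.

We need room to fill the rows in which $u_j''$ vanishes. Call $k\in B_\alpha$
\emph{light} if $a_\alpha(k)\le2\rho$. In each light row choose an infinite set
$N_k$ of coordinates, in such a way that the support of each $u_j''$ contains at
most one point of $\bigcup_kN_k$. This can be done one point at a time, because the
supports are finite and disjoint. Let $w_j$ be $u_j''$ with this point removed. Then
$\|u_j'-w_j\|\le5\rho$, and the profile of $w_j$ is within $6\rho$ of
$a_{\alpha(j)}$. If $k\in B_{\alpha(j)}$ and $w_j(k)=0$, then $k$ is light.

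For $k\in B_{\alpha(j)}$, put $v_j(k)=a_{\alpha(j)}(k)w_j(k)/\|w_j(k)\|_q$ if
$w_j(k)\ne0$. Otherwise let $v_j(k)$ be $a_{\alpha(j)}(k)$ times a basis vector from
$N_k$, using different ones for different $j$. Put $v_j(k)=0$ in the other rows. The
$v_j$ are disjoint, $v_j$ has profile $a_{\alpha(j)}$, and $\|v_j-w_j\|\le6\rho$.

Since $p>q$, disjoint vectors satisfy $\|\sum x_j\|^q\le\sum\|x_j\|^q$. Apply this,
for each $\alpha$, to the disjoint families $(v_j-w_j)$ and $(w_j-u_j')$. As the
sets $B_\alpha$ are disjoint, we get
\[
\Big\|\sum c_j(v_j-u_j')\Big\|
\le11\rho\Big(\sum_\alpha\Big(\sum_{\alpha(j)=\alpha}|c_j|^q\Big)^{p/q}\Big)^{1/p}
=11\rho\Big\|\sum c_jv_j\Big\| .
\]
Together with (\ref{eq:restrict}), this shows that the range of $Q$ and the closed
span of the $v_j$ have the same ultraproduct.

The functionals $Jv_j$ are disjoint and have profiles $a_{\alpha(j)}^{p-1}$. By the
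inequalities of Minkowski and H\"older,
\[
\Big(\sum_{\alpha(j)=\alpha}|\langle x,Jv_j\rangle|^q\Big)^{1/q}
\le\sum_{k\in B_\alpha}a_\alpha(k)^{p-1}\|x(k)\|_q
\le\Big(\sum_{k\in B_\alpha}\|x(k)\|_q^p\Big)^{1/p}.
\]
So $R$ is contractive, and $R\approx Q$ by (\ref{eq:unique}).
\end{proof}

\section{Conclusions}\label{sec:5}
Theorem \ref{thm:iter} and Proposition \ref{prop:contractive} give our main result.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)\setminus\{2\}$ and $0<\epsilon<1$. There is $\delta>0$ such
that for every projection $P$ on $\ell_p(\ell_q)$ with $\|P\|\le1+\delta$ there is a
contractive projection $R$ with $\|P-R\|\le\epsilon$. The range of $R$ is spanned by
disjoint unit vectors, and if $p\ne q$, any two of them have equal or disjoint
profiles. Consequently the range of $P$ is
$\frac{1+\epsilon}{1-\epsilon}$-isomorphic to a space
$(\sum_\alpha\oplus\,\ell_q^{n_\alpha})_{\ell_p}$, with $1\le n_\alpha\le\infty$.
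\end{theorem}
\begin{proof}
Let $P_n$ be projections with $\|P_n\|\to1$. It suffices to find $R\approx P$ of the
stated form. By Theorem \ref{thm:iter} there is an averaging projection
$Q\approx P$. If $p>q$, apply Proposition \ref{prop:contractive}. If $p<q$, apply it
to $Q^*$ on $\ell_{p^*}(\ell_{q^*})$ and take adjoints. If $p=q$, the range of $Q$
is spanned by disjoint vectors of $\ell_p$, so it is 1-complemented and
(\ref{eq:unique}) applies. Finally, since $\|P-R\|<1$, the projection $P$ maps the
range of $R$ onto its own range, and it moves each vector $x$ by at most
$\epsilon\|x\|$.
\end{proof}

For $\|P\|=1$ and $p\neq q$ this recovers the description in \cite{LRG}. Indeed, any
two normalized nonzero columns of $R$ are either equal up to sign, or disjoint with
equal or disjoint profiles. This property passes to $P$ as $\epsilon\to0$.

The contractive projections on $\ell_p(\ell_2)$ are known \cite{Ray}, so one might
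expect them to be stable as well. They are not.

\begin{proposition}\label{prop:two}
Let $p\in(1,\infty)\setminus\{2\}$. There are finite rank projections $P_m$ on
$\ell_p(\ell_2)$ with $\|P_m\|\to1$ whose distances to the set of contractive
projections do not tend to $0$.
\end{proposition}
\begin{proof}
Let $\pi$ be the restriction to the first $m$ coordinates, and equip the orthogonal
group $O(2m)$ with Haar measure. Define $A\colon\ell_2^{2m}\to L_p(O(2m);\ell_2^m)$
by $Av(U)=\sqrt2\,\pi Uv$. Let $B$ be the adjoint of the same map into $L_{p^*}$.
Then $BA=1$. For a unit vector $v$, the function $2\|\pi Uv\|^2$ is bounded by $2$
and tends to $1$ in probability. So $\|A\|$ and $\|B\|$ tend to $1$. Replace Haar
measure by a sufficiently close finitely supported measure. Then $A(BA)^{-1}B$,
extended by zero, is a projection $P_m$ on $\ell_p(\ell_2)$ with $\|P_m\|\to1$. Its
range lies in $\ell_p(\ell_2^m)$ and is almost isometric to $\ell_2^{2m}$.

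Suppose that $R_m$ is a contractive projection with range $V$ and that
$\|P_m-R_m\|\to0$. We claim that, for large $m$, each $\|v(k)\|$ is constant on the
unit sphere of $V$. If not, let $v_1$ and $v_2$ be points where $\|v(k)\|^p$ attains
its extreme values $\lambda_1\ne\lambda_2$. Let $T$ be the operator of
Lemma \ref{lem:compress} associated with the indicator of row $k$. By Lagrange
multipliers $T^*Jv_i=\lambda_iJv_i$, and so $Tv_i=\lambda_iv_i$. For $x=v_1\pm v_2$,
(\ref{eq:flow}) reads
\[
\|e^{\lambda_1t}v_1\pm e^{\lambda_2t}v_2\|^p
=c_1e^{p\lambda_1t}+c_2e^{p\lambda_2t}.
\]
Letting $t\to\pm\infty$ gives $c_1=c_2=1$. So $\|v_1\pm v_2\|^p=2$, which is
impossible in an almost Euclidean space.

Thus $\|v(k)\|=a_k\|v\|$ on $V$, with $\sum a_k^p=1$, and $V$ is Euclidean. For an
orthonormal basis $v_1,\dots,v_{2m}$ of $V$ we have
$\sum_l\|\pi v_l(k)\|^2\le ma_k^2$. Hence some $v_l$ satisfies
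$\sum_{a_k>0}a_k^p\|(1-\pi)v_l(k)/a_k\|^2\ge1/2$. Its distance to $\ell_p(\ell_2^m)$
is then bounded below by a constant depending only on $p$, a contradiction.
\end{proof}

For $p=q=2$ stability follows at once from (\ref{eq:unique}). So in the reflexive
range only $\ell_2(\ell_q)$ with $q\ne2$ remains, and we have not settled this case.
There the range may have a Hilbertian summand, to which Theorem \ref{thm:transfer}
does not apply. We also do not know whether the averaging projection on $\ell_\bp$
in Theorem \ref{thm:iter} can be taken contractive when $d\ge3$, and our argument
gives no explicit estimate for $\delta$.

\end{document}
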